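# Optimal Reads and Updates of Coded Distributed Storage with Arbitrary Server Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

In robust dynamic coded distributed storage, a message stored on $N$ servers must be read and additively updated while some servers are unavailable. Jia and Jia determined the optimal update threshold, download cost and upload cost for equal server capacities. Zhao, Jia and Jia extended this to systems in which some servers have one common capacity and the others are unconstrained.

We solve the problem for arbitrary capacities. The optimal costs have a closed form, and one linear code attains them simultaneously for all tolerated dropout sets and security levels. Over a large enough field, the code is exactly optimal in number of symbols at every message length. It also corrects erroneous answers at optimal cost. For equal capacities $L/K$, with $K$ an integer, we determine the whole region of per-server loads. For arbitrary families of recovery sets, we determine the update threshold and the download region, and show that download and upload cannot always be minimized together.

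## 1. Introduction

### Previous results

Jia and Jia [1] consider a message of $L$ symbols that is recoverable from any $R$ of $N$ servers, each storing at most $L/K_c$ symbols. Let $D$ be the set of unavailable servers, and let each increment be hidden from any $X$ servers. Put $K=\lceil K_c\rceil$. Their main theorem says that the optimal update threshold (the number of servers that must be available) is $N-R+K+X$. With this threshold, the optimal download and upload per message symbol are

$$
\frac{N-|D|}{N-R+K-|D|}\qquad\text{and}\qquad\frac{N-|D|}{R-X-|D|}. \tag{1}
$$

Their code uses $L=\operatorname{lcm}(K,\dots,K+N-R)$, which is at least exponential in $N-R$. They leave heterogeneous storage and recovery-set constraints open.

To my knowledge, the strongest later result is that of Zhao, Jia and Jia [2]. They solve the case in which every capacity is either $L/K_c$ or unlimited. Their code re-encodes the overflow of the constrained servers onto the unconstrained ones.

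### What is new

1. **Arbitrary capacities (Theorem 1).** We determine the update threshold and both costs for every capacity vector. This contains the characterizations in [1] and [2]. It also covers every weaker update threshold, and reads with erroneous answers.
2. **Every message length (Theorem 1 and Corollary 2).** We find the exact minimum number of symbols for every $L$. A message of $O(N^2/\varepsilon)$ bits suffices to come within a factor $1+\varepsilon$ of (1).
3. **Per-server loads (Theorem 3(a)).** In the setting of [1] with integer $K_c$, one code attains every feasible integer vector of per-server loads, for both operations.
4. **Arbitrary recovery sets (Theorem 3(b) and Proposition 4).** We determine the update threshold and the download region, and show that simultaneous optimality can fail.

### Method and credit

Each server's symbols are arranged in layers, as in communication-efficient secret sharing and staircase codes [3, 4]. Generic layered matrices are also used in adaptive gradient coding [5].

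Our generator matrix is generic inside a band. One edge of the band makes reads optimal, and the other makes updates optimal. Such matrices represent lattice path matroids [6], which are known in hierarchical secret sharing [7]. The main new step is the choice of band, together with a criterion for which sets of symbols can be read or written.

The converse adapts arguments of [1, 2]. All proofs are given in full.

## 2. Model and results

### Model

We use the model of [1], with general capacities and recovery sets. Entropies are in $q$-ary units, and $[N]=\{1,\dots,N\}$.

The message $W$ is uniform on $\mathbb F_q^L$, with $L\ge1$. Server $n$ stores $S_n$, and we write $S=(S_1,\dots,S_N)$. At all times:

- $H(S_n)\le m_n$, where $m_n$ is the *capacity* of server $n$;
- $W$ is a function of $S_U=(S_n)_{n\in U}$ for every $U$ in a given nonempty family $\Gamma$.

*Threshold recovery* means that $\Gamma=\{U:|U|\ge R\}$. In this case we put $a=N-R$.

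In each time slot, a known set $D$ of servers is unavailable. We always write $B=[N]\setminus D$. One of two operations is performed.

**An $X$-secure update.** The user has a uniform increment $\Delta\in\mathbb F_q^L$ and sends $Q_n$ to each $n\in B$. The pair $(\Delta,Q)$ is independent of $S$, and $I(\Delta;Q_Y)=0$ whenever $|Y|\le X$. The new storage $S'_n$ is a function of $(S_n,Q_n)$. For $n\in D$, $Q_n$ is constant and $S'_n=S_n$. The new message is $W'=W+\Delta$.

**A read correcting $E$ errors.** Each $n\in B$ returns a function $A_n$ of $S_n$. The user must recover $W$ even if up to $E$ answers are replaced by arbitrary values. The papers [1, 2] treat $E=0$.

The *loads* of these operations are $u_n=H(Q_n)$ and $d_n=H(A_n)$, with value zero on $D$. The upload and download costs are $\sum_n u_n$ and $\sum_n d_n$. We also consider *symbol counts*: each transmission is a string over $\mathbb F_q$ of predetermined length, and the load is that length. Symbol counts are integer upper bounds on the entropies.

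A scheme is **$z$-robust** if it supports every update with $|D|+X\le z$. This corresponds to update threshold $N-z+X$.

As in [1, 2], download lower bounds concern the *steady state*. We need only the following consequence of their definition: for every set $Z$ of at most $z$ servers, some earlier update had $|Z\setminus D|\le X$.

### Notation

For $x\in\mathbb R_{\ge0}^N$, let $x|_B$ be $x$ with its entries outside $B$ set to zero. Let $x\wedge y$ be the coordinatewise minimum. Define

$$
T_s(x)=\min_{|Y|\le s}\ \sum_{n\notin Y}x_n ,
$$

the sum of $x$ after its $s$ largest entries are deleted.

Suppose $T_s(m|_B)\ge L$. List the capacities in $B$ as $\mu_1\le\dots\le\mu_{|B|}$, and put $k=|B|-s$. Define the *water level*

$$
\lambda_s(B)=\max_{0\le i<k}\frac{L-\mu_1-\dots-\mu_i}{k-i}. \tag{2}
$$

### The main theorem

**Theorem 1.** Assume threshold recovery, with arbitrary capacities. Let $K$ be the least integer such that the $K$ smallest capacities sum to at least $L$. (Recoverability forces $K\le R$.)

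**(i) Threshold.** If a scheme supports $X$-secure updates for all dropout sets of size $\delta$, then $\delta+X\le R-K$. Thus the update threshold is at least $N-R+K+X$.

Now fix any integer $z$ with $0\le z\le R-K$.

**(ii) Lower bounds.** In the steady state, every $z$-robust scheme satisfies

$$
\text{download}\ \ge\ L+(z+2E)\,\lambda_{z+2E}(B)\qquad(|D|+2E\le a), \tag{3}
$$

$$
\text{upload}\ \ge\ L+(a+X)\,\lambda_{a+X}(B)\qquad(|D|+X\le z). \tag{4}
$$

For symbol counts, both bounds hold with $\lceil\lambda\rceil$ in place of $\lambda$.

**(iii) Achievability.** Let $L$ be arbitrary, let the capacities be integers, and let $q>2^N$. One linear $z$-robust scheme attains both symbol-count bounds with equality, for all these $D$, $E$ and $X$, at all times. Its operations use no information about earlier operations.

**Normalized costs.** Suppose the ratios $m_n/L$ are prescribed rationals. Choose $L$ so that all capacities and all water levels are integers. Then (3) and (4) are attained exactly. This works over every finite field, because a scheme over $\mathbb F_{q^e}$ is a scheme over $\mathbb F_q$ with all lengths multiplied by $e$. For irrational ratios, round the capacities up. This adds less than one symbol per server, and the normalized bounds are attained as $L\to\infty$.

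**Earlier cases.** If $m_n=L/K_c$, then $K=\lceil K_c\rceil$ and $\lambda_s(B)=L/(|B|-s)$. Taking $z=R-K$ and $E=0$ gives (1). Lowering a capacity that exceeds $L$ to $L$ changes neither $K$ nor (2). So the setting of [2] is the case $m_n\in\{L/K_c,\,L\}$.

**Corollary 2.** Let $m_n=L/K$ be an integer for all $n$, let $z=R-K$, and let $q>2^N$. The scheme of Theorem 1 exceeds $L$ times the costs (1) by fewer than $N$ symbols. If $a,z\ge1$, all the costs (1) are attainable exactly in symbol count if and only if

$$
\operatorname{lcm}\bigl(K,K+1,\dots,K+\max(a,z)\bigr)\ \text{ divides } L .
$$

*Proof.* By Theorem 1, the minimum excess is $s(\lceil L/k\rceil-L/k)$, where $k=|B|-s$ and $s<N$. For reads, $s=z$ and $k$ ranges over $K,\dots,K+a$. For updates, $s=a+X$ and $k$ ranges over $K,\dots,K+z$. ∎

In particular, for $0<\varepsilon\le1$, take $q=2^{N+1}$ and let $L$ be the least multiple of $K$ with $L\ge N/\varepsilon$. The message has $O(N^2/\varepsilon)$ bits, and every cost is within a factor $1+\varepsilon$ of (1).

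*Remark.* The update procedure printed in [1] uses the block index $N-2R+K+X+|D|+1$. This index is not always positive; an example is $N=4$, $R=3$, $K=1$, $X=|D|=0$. Theorem 1 covers these parameters too, and confirms (1) for suitable $L$.

### Per-server loads and general recovery sets

Section 4 shows that, for any $\Gamma$, the steady-state read loads of a $z$-robust scheme satisfy

$$
T_{z+2E}(d\wedge m)\ge L. \tag{5}
$$

Under threshold recovery, update loads satisfy

$$
T_{a+X}(u\wedge m)\ge L. \tag{6}
$$

A scheme *attains* an integer load vector $x$ if it can perform the operation while exchanging at most $x_n$ symbols with each server $n$. Servers with $x_n=0$ may be unavailable.

**Theorem 3.** Let the capacities be integers, and let $q>2\prod_n(m_n+1)$.

**(a)** Assume threshold recovery, $m_n=L/K$ for all $n$, and $z=R-K\ge0$. One $z$-robust scheme attains every integer $d$ satisfying (5) and every integer $u$ satisfying (6), for all $E$ and $X$.

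**(b)** For arbitrary $m$ and $\Gamma$, a $z$-robust scheme exists if and only if

$$
T_z(m|_U)\ge L\quad\text{for all }U\in\Gamma .
$$

In that case, one such scheme attains every integer $d$ satisfying (5). Its download from a recovery set $B$, with $E=0$, is $L+z\lceil\lambda_z(B)\rceil$ symbols, which is optimal.

**(c)** For threshold recovery and arbitrary $m$ with $T_a(m)\ge L$, one scheme attains every integer $u$ satisfying (6).

Thus the code in (a) minimizes every nondecreasing function of the per-server symbol counts. Examples are total cost with unequal link prices and delay with unequal link speeds.

The next result shows that the hypotheses of Theorem 3(a) and Theorem 1 cannot simply be dropped.

**Proposition 4.**

**(a)** With threshold recovery and unequal capacities, the regions (5) and (6) need not be attainable by one scheme.

**(b)** With equal capacities and a general family $\Gamma$, the minimum download and the minimum upload need not be attainable by one scheme.

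## 3. Water levels

For $s<N$, let $t$ be the $(s+1)$-st largest entry of $x$. Truncating $x$ at $t$ makes its $s$ largest entries equal to $t$ and leaves the others unchanged. Hence

$$
\sum_n\min(x_n,t)=T_s(x)+st. \tag{7}
$$

**Lemma 5.** Suppose $T_s(m|_B)\ge L$.

**(a)** The number $\lambda_s(B)$ is the least $\lambda\ge0$ satisfying

$$
\sum_{n\in B}\min(m_n,\lambda)\ge L+s\lambda. \tag{8}
$$

It is at most the $(s+1)$-st largest capacity in $B$. If the capacities are integers, the least nonnegative integer solution of (8) is $\lceil\lambda_s(B)\rceil$.

**(b)** If $y\ge0$ is supported on $B$ and $T_s(y\wedge m)\ge L$, then $\sum_n y_n\ge L+s\lambda_s(B)$. If $y$ is integral, then $\sum_n y_n\ge L+s\lceil\lambda_s(B)\rceil$.

*Proof.* (a) Use the notation of (2), so that $\mu_k$ is the $(s+1)$-st largest capacity in $B$. For $0\le\lambda\le\mu_k$,

$$
\sum_{n\in B}\min(m_n,\lambda)-s\lambda
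=\sum_{i\le k}\min(\mu_i,\lambda)
=\min_{0\le i<k}\bigl(\mu_1+\dots+\mu_i+(k-i)\lambda\bigr).
$$

This function is increasing on $[0,\mu_k]$, and its value at $\mu_k$ is $T_s(m|_B)\ge L$. So the solutions of (8) in $[0,\mu_k]$ form exactly the interval $[\lambda_s(B),\mu_k]$. If $\mu_k$ is an integer, this interval contains $\lceil\lambda_s(B)\rceil$.

(b) Put $x=y\wedge m$, and let $t$ be its $(s+1)$-st largest entry. Since $x\le m|_B$, equation (7) shows that $t$ satisfies (8). Hence $t\ge\lambda_s(B)$.

At the positions of the $s$ largest entries of $x$, we have $y_n\ge t$, and $y_n\ge\lceil t\rceil$ if $y$ is integral. The other entries of $y$ sum to at least $T_s(x)\ge L$. ∎

## 4. The converse

The first lemma says that an update and the read that follows it must overlap in at least $L$ symbols.

**Lemma 6.** Consider an $X$-secure update with loads $u$. For each $n$, let $V_n$ be a function of $S'_n$ with $H(V_n)\le p_n$. If $(V_1,\dots,V_N)$ determines $W'$, then

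$$
T_X(u\wedge p)\ge L.
$$

*Proof.* Fix $Y$ with $|Y|\le X$. The increment $\Delta$ is independent of $Q_Y$, and $(\Delta,Q_Y)$ is independent of $S$. Therefore $H(\Delta\mid S,Q_Y)=L$.

For $n\notin Y$, put $O_n=Q_n$ if $u_n\le p_n$, and $O_n=V_n$ otherwise. Each $V_n$ is a function of $(S_n,Q_n)$. So $S$, $Q_Y$ and $(O_n)_{n\notin Y}$ determine all the $V_n$, and hence $W'$. They also determine $W$, and hence $\Delta=W'-W$. Thus

$$
L\le\sum_{n\notin Y}H(O_n)\le\sum_{n\notin Y}\min(u_n,p_n).\qquad∎
$$

For $U\in\Gamma$, apply the lemma with $V_n=S'_n$ on $U$ and $V_n$ constant elsewhere. This gives

$$
T_X\bigl((u\wedge m)|_U\bigr)\ge L. \tag{9}
$$

Under threshold recovery, the complement of $U$ can be any set of at most $a$ servers. So (9) gives (6).

Since $u$ vanishes on $D$, inequality (9) also gives $T_X(m|_{U\setminus D})\ge L$. If every dropout set of size $\delta$ is supported, it follows that

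$$
T_{\delta+X}(m|_U)\ge L\quad\text{for all }U\in\Gamma. \tag{10}
$$

This proves necessity in Theorem 3(b). Under threshold recovery, (10) says that the $R-\delta-X$ smallest capacities sum to at least $L$. This proves Theorem 1(i).

**Lemma 7.** In the steady state of a $z$-robust scheme, every read satisfies (5).

*Proof.* Fix $Z$ with $|Z|\le z$. We first show that $W$ is independent of $S_Z$, following [1, Lemma 4].

Consider an earlier update with $|Z\setminus D|\le X$. Its increment is uniform given $(S,Q_{Z\setminus D})$, and these variables determine both $W$ and $S'_Z$. Thus $W'=W+\Delta$ is uniform given $S'_Z$.

This property persists. Reads change nothing. In a later update, $(\Delta,Q)$ is independent of $(W,S_Z)$. Hence $W$ is uniform given $(S_Z,\Delta,Q)$, and so is $W+\Delta$. The conditioning variables determine $S'_Z$, so $W'$ is uniform given $S'_Z$.

Now consider a read correcting $E$ errors. Two possible storage states with different messages must give answers that differ at more than $2E$ servers. Otherwise, one received word would be within $E$ errors of both. So, for every $Y$ with $|Y|\le2E$, the correct answers outside $Y$ determine $W$. Therefore

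$$
L=H(W\mid S_Z)\le\sum_{n\in B\setminus(Y\cup Z)}H(A_n).
$$

Finally, $H(A_n)\le\min(d_n,m_n)$, and $Y\cup Z$ can be any set of at most $z+2E$ servers. ∎

Applying Lemma 5(b) to (5) and (6) proves Theorem 1(ii).

## 5. Band codes

From now on, the capacities are integers.

A *cell* is a pair $(n,j)$ with $1\le j\le m_n$. It holds one symbol on server $n$, and $j$ is its *layer*. Order the cells by layer, and by server index within each layer. For a set $P$ of cells, write:

- $|P|_j$ for the number of its cells in layers $1,\dots,j$, with $|P|_0=0$;
- $P^{-Y}$ for the set obtained by deleting all cells on the servers in $Y$.

Fix a set $C$ of cells in layers $1,\dots,h$. Fix integers

$$
0=\sigma_0\le\sigma_1\le\dots\le\sigma_h,\qquad
L\le\rho_1\le\dots\le\rho_h,\qquad
\sigma_j\le\rho_j\quad(1\le j\le h). \tag{11}
$$

A *band matrix* $G$ has rows indexed by $C$ and columns $1,\dots,\rho_h$. For a cell $c$ in layer $j$, we require

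$$
G_{c,i}=0\quad\text{unless}\quad\sigma_{j-1}<i\le\rho_j .
$$

The state of the system is a vector $v\in\mathbb F_q^{\rho_h}$. The message is $\pi(v)=(v_1,\dots,v_L)$, and cell $c$ stores $(Gv)_c$. The initial state is uniform.

Call $P\subseteq C$ **readable** if $(Gv)_P$ determines $\pi(v)$. Call it **writable** if, for every $\Delta\in\mathbb F_q^L$, there is a vector $w$ with $\pi(w)=\Delta$ such that $Gw$ vanishes outside $P$. Both properties pass to supersets.

**Lemma 8 (band lemma).** Consider the following conditions on $P\subseteq C$, where $\bar P=C\setminus P$.

- **(R)** For some $J\in[h]$, we have $|P|_J\ge\rho_J$, and $|P|_j\ge\sigma_j$ for $1\le j<J$.
- **(W)** For some $J\in[h]$, we have $L+|\bar P|_J\le\sigma_J$, and $L+|\bar P|_j\le\rho_j$ for $1\le j<J$.

Take a list of sets satisfying (R) and a list of sets satisfying (W), of total length $M$. If $q>M$, one band matrix makes every set in the first list readable and every set in the second list writable.

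*Proof.* To each set we associate a square submatrix whose diagonal lies in the band and whose invertibility gives the required property.

*Condition (R).* Take the least $J\ge1$ with $|P|_J\ge\rho_J$. Condition (R) still holds for this $J$. Let $c_1,\dots,c_{\rho_J}$ be the first $\rho_J$ cells of $P$. If $c_i$ is in layer $j$, then $j\le J$ and

$$
i>|P|_{j-1}\ge\sigma_{j-1}.
$$

Also $i\le\rho_j$. This is clear for $j=J$. For $j<J$, minimality gives $i\le|P|_j<\rho_j$. So every position $(c_i,i)$ is in the band.

Take the submatrix with these rows and columns $1,\dots,\rho_J$. These rows vanish beyond column $\rho_J$. If the submatrix is invertible, the cells determine $v_1,\dots,v_{\rho_J}$, and hence $\pi(v)$.

*Condition (W).* Take the least $J\ge1$ with $L+|\bar P|_J\le\sigma_J$. Condition (W) still holds for this $J$. Let $c_1,\dots,c_e$ be the cells of $\bar P$ in layers $1,\dots,J$, in order. If $c_i$ is in layer $j$, then

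$$
\sigma_{j-1}<L+|\bar P|_{j-1}<L+i\le L+|\bar P|_j\le\rho_j .
$$

The first inequality follows from minimality, or from $L>0$ when $j=1$. The last follows from (W), using $\sigma_J\le\rho_J$ when $j=J$. So every position $(c_i,L+i)$ is in the band.

Take the submatrix with these rows and columns $L+1,\dots,L+e$. Suppose it is invertible; this is vacuous if $e=0$. Given $\Delta$, set $\pi(w)=\Delta$ and $w_i=0$ for $i>L+e$. Solve for $w_{L+1},\dots,w_{L+e}$ so that $Gw$ vanishes at $c_1,\dots,c_e$.

Cells in layers beyond $J$ involve only coordinates $i>\sigma_J\ge L+e$, so $Gw$ vanishes there too. Thus $Gw$ vanishes on all of $\bar P$.

*Choice of $G$.* Regard the entries in the band as distinct indeterminates. Each of the $M$ determinants is a nonzero polynomial, because its diagonal monomial occurs exactly once. Each has degree at most one in every variable. Their product is nonzero and has degree at most $M<q$ in every variable. It is therefore nonzero at some point over $\mathbb F_q$. ∎

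*Remark (an explicit matrix).* Over a larger field, one can use a standard weighting device; compare [7]. Number the cells $1,\dots,|C|$ in order, and put $G_{c,i}=\xi^{ci}$ inside the band. By the strict rearrangement inequality, the diagonal term is the unique term of highest degree in each determinant above. Each determinant is thus a monic polynomial in $\xi$ of degree at most $|C|^2\rho_h$. Any $\xi$ of larger degree over the prime field works for all sets satisfying (R) or (W).

**Lemma 9 (operations).** Let $P\subseteq C$ consist of cells on available servers.

**(a)** If $P^{-Y}$ is readable whenever $|Y|\le2E$, then downloading the cells of $P$ gives a read correcting $E$ errors.

**(b)** If $P^{-Y}$ is writable whenever $|Y|\le X$, then there is an $X$-secure update that uploads one symbol for each cell of $P$.

*Proof.* (a) Any two states consistent with the received answers up to $E$ errors give the same symbols on $P^{-Y}$, for some $|Y|\le2E$. They therefore have the same message.

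(b) Define

$$
\mathcal W_\Delta=\{w:\ \pi(w)=\Delta,\ Gw\text{ vanishes outside }P\}.
$$

This set is nonempty because $P$ is writable. The user chooses $w\in\mathcal W_\Delta$ uniformly, with fresh randomness, and sends $(Gw)_c$ for each $c\in P$. The servers add these symbols to the corresponding cells.

The whole storage, including that of the unavailable servers, now equals $G(v+w)$. The message is $W+\Delta$. The upload does not depend on the storage or its history.

For security, fix $|Y|\le X$ and two increments $\Delta,\Delta'$. Since $P^{-Y}$ is writable, there is $w^*$ with $\pi(w^*)=\Delta'-\Delta$ and $Gw^*$ supported in $P^{-Y}$. Translation by $w^*$ is a bijection from $\mathcal W_\Delta$ to $\mathcal W_{\Delta'}$. It preserves every symbol sent to $Y$. So the distribution of $Q_Y$ does not depend on the increment. ∎

## 6. Proof of Theorem 1(iii)

### The band

Put $g=a+z$. Since $N-g=R-z\ge K$, we have $T_g(m)\ge L$. Let

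$$
h=\lceil\lambda_g([N])\rceil .
$$

The total number of cells in layers $1,\dots,j$ is $\sum_n\min(m_n,j)$. By Lemma 5(a), this is less than $L+gj$ for $0\le j<h$, and at least $L+gh$ for $j=h$. The same lemma shows that more than $g$ servers have capacity at least $h$.

Let $C$ be the first $L+gh$ cells. Then $C$ lies in layers $1,\dots,h$ and contains every cell of the layers below $h$. It has more than $g$ cells in each of its $h$ layers. For the last layer, this follows from $|C|_{h-1}<L+g(h-1)$.

Define

$$
\rho_j=L+zj,\qquad\sigma_j=|C|_j-aj. \tag{12}
$$

The sequence $\sigma_j$ is increasing, because each layer has more than $a$ cells. Also $\sigma_j\le\rho_j$, because $|C|_j\le L+gj$. So (11) holds.

### The cells used by an operation

Call $(B,s)$ *admissible* if $s\ge0$ and $N-|B|+s\le g$. For such a pair, $T_s(m|_B)\ge T_g(m)\ge L$, so $\lambda_s(B)$ is defined.

Let $C_B$ be the set of cells of $C$ on servers in $B$. For $j<h$, we have $|C_B|_j=\sum_{n\in B}\min(m_n,j)$. At the last layer,

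$$
\sum_{n\in B}\min(m_n,h)\ \ge\ |C_B|_h\ \ge\ L+gh-(N-|B|)h\ \ge\ L+sh .
$$

By Lemma 5(a), it follows that

$$
J_s(B):=\lceil\lambda_s(B)\rceil=\min\{j\in[h]:\ |C_B|_j\ge L+sj\}. \tag{13}
$$

Define

$$
P_s(B)=\text{the first }L+sJ_s(B)\text{ cells of }C_B .
$$

By (13), this set lies in layers $1,\dots,J_s(B)$. It contains every cell of $C_B$ in the earlier layers.

**Claim 1.** If $N-|B|\le a$, then $P_z(B)$ satisfies (R).

Put $P=P_z(B)$ and $J=J_z(B)$. Then $|P|_J=L+zJ=\rho_J$. For $j<J$,

$$
|P|_j=|C_B|_j\ge|C|_j-aj=\sigma_j .
$$

**Claim 2.** If $N-|B|\le z$, then $P_a(B)$ satisfies (W).

Put $P=P_a(B)$ and $J=J_a(B)$. Then

$$
L+|\bar P|_J=L+|C|_J-(L+aJ)=\sigma_J .
$$

In layers below $J$, the set $\bar P$ contains only cells on servers outside $B$. Hence $L+|\bar P|_j\le L+zj=\rho_j$ for $j<J$.

**Claim 3.** Let $s,y\ge0$, let $(B,s+y)$ be admissible, and let $Y\subseteq B$ with $|Y|\le y$. Then

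$$
P_{s+y}(B)^{-Y}\supseteq P_s(B\setminus Y).
$$

The pair $(B\setminus Y,s)$ is admissible. Put $J=J_{s+y}(B)$. The set on the left is an initial segment of $C_{B\setminus Y}$ lying in layers $1,\dots,J$. Each deleted server contributed at most $J$ cells, so this segment has at least $L+sJ$ cells. By (13), $J_s(B\setminus Y)\le J$. The segment therefore contains the first $L+sJ_s(B\setminus Y)$ cells of $C_{B\setminus Y}$, as claimed.

### The scheme

The number of sets in Claims 1 and 2 is at most

$$
\sum_{i\le a}\binom Ni+\sum_{i\le z}\binom Ni\le2^N,
$$

because $a+z<N$. Since $q>2^N$, Lemma 8 gives one matrix $G$ for which the sets of Claim 1 are readable and those of Claim 2 are writable.

Server $n$ stores at most $m_n$ symbols. By Claim 1, any $R$ servers determine the message in every state $v$.

*Reads.* Suppose $|D|+2E\le a$, and use $P_{z+2E}(B)$. After the cells of any $Y\subseteq B$ with $|Y|\le2E$ are deleted, this set still contains $P_z(B\setminus Y)$, by Claim 3. That set is readable because $|D\cup Y|\le a$. Lemma 9(a) gives a read with

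$$
L+(z+2E)\lceil\lambda_{z+2E}(B)\rceil
$$

downloaded symbols.

*Updates.* Suppose $|D|+X\le z$, and use $P_{a+X}(B)$. After the cells of any $Y\subseteq B$ with $|Y|\le X$ are deleted, this set still contains $P_a(B\setminus Y)$. That set is writable because $|D\cup Y|\le z$. Lemma 9(b) gives an update with

$$
L+(a+X)\lceil\lambda_{a+X}(B)\rceil
$$

uploaded symbols.

Every operation leaves the storage in the form $Gv$, so these conclusions hold after any sequence of operations. This proves Theorem 1. ∎

*Remark.* The scheme also minimizes total storage. If a $z$-robust scheme allocates $y_n\le m_n$ symbols to server $n$, then (10), applied with capacities $y$, gives $T_g(y)\ge L$. Lemma 5(b) then gives $\sum_n y_n\ge L+gh=|C|$.

### An example with three capacities

Take $N=5$, $R=4$, $L=6$ and $m=(1,2,3,3,3)$. Then $K=3$ and $a=1$, and we may take $z=1$. The code has three layers.

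| Layer | Servers | Coordinates combined |
|---|---|---|
| 1 | $1,\dots,5$ | $v_1,\dots,v_7$ |
| 2 | $2,\dots,5$ | $v_5,\dots,v_8$ |
| 3 | $3,4,5$ | $v_8,v_9$ |

For $X=E=0$, reads and updates have the same optimal cost.

| Unavailable server | $\lambda_1(B)$ | Minimum symbols at $L=6$ | Optimal normalized cost when $L$ and $m$ are scaled |
|---|---|---|---|
| none | $5/3$ | 8 | $23/18$ |
| 1 | $2$ | 8 | $4/3$ |
| 2 | $5/2$ | 9 | $17/12$ |
| 3, 4 or 5 | $3$ | 9 | $3/2$ |

## 7. Proofs of Theorem 3 and Proposition 4

### Proof of Theorem 3

Replacing a load vector $x$ by $x\wedge m$, we may assume $x\le m$. In each part, $C$ consists of all cells in layers $1,\dots,h$, for a value of $h$ specified below. Put

$$
P_x=\{(n,j)\in C:\ j\le x_n\}.
$$

For $j\le h$, we have $|P_x|_j=\sum_n\min(x_n,j)$. In particular, $|P_x|_j/j$ is nonincreasing in $j$.

Suppose $T_s(x)\ge L$, and let $J\ge1$ be the $(s+1)$-st largest entry of $x$. If $J\le h$, then (7) gives

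$$
|P_x|_J\ge L+sJ. \tag{14}
$$

If $T_{s+y}(x)\ge L$, then setting any $y$ entries of $x$ to zero leaves a vector with $T_s\ge L$. By Lemma 9, it therefore suffices to establish readability and writability for $E=X=0$.

There are at most $\prod_n(m_n+1)$ sets $P_x$. So Lemma 8 applies once we verify (R) and (W).

**(a)** Take $h=L/K$, $\sigma_j=Rj$ and $\rho_j=L+zj$. Condition (11) holds because $Kj\le L$ for $j\le h$.

If $T_z(d)\ge L$, then (14) gives

$$
|P_d|_J\ge L+zJ=\rho_J\ge RJ.
$$

Hence $|P_d|_j\ge Rj=\sigma_j$ for all $j\le J$. This is (R).

If $T_a(u)\ge L$, then (14) gives

$$
|P_u|_J\ge L+aJ\ge(K+a)J=(N-z)J .
$$

Hence $|\bar P_u|_j\le zj$ for all $j\le J$. Also $L+|\bar P_u|_J\le(N-a)J=\sigma_J$. This is (W).

Taking $d=m|_B$ and $u=m|_B$ shows that the scheme has threshold recovery and is $z$-robust.

**(b)** Necessity is (10). For sufficiency, take

$$
h=\max_n m_n,\qquad\rho_j=L+zj,\qquad\sigma_j=0\ \ (j<h),\qquad\sigma_h=\rho_h .
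$$

By (14), every $d$ with $T_z(d)\ge L$ gives a set $P_d$ satisfying (R). This includes $d=m|_U$ for every $U\in\Gamma$.

If $|D|\le z$, the set $P$ of all cells on $B$ has $|\bar P|_j\le zj$. It satisfies (W) with $J=h$. By Lemma 9(b), the scheme is $z$-robust.

For a recovery set $B$, put $J=\lceil\lambda_z(B)\rceil$. By Lemma 5(a), the first $L+zJ$ cells on $B$ lie in layers $1,\dots,J$. Their load vector $d$ has all entries at most $J$, so $T_z(d)\ge L$. This attains the stated download, which is optimal by Lemmas 7 and 5(b).

**(c)** Let $h$ be the $(a+1)$-st largest capacity. Take $\sigma_j=|C|_j-aj$ and $\rho_j=\sigma_h$ for all $j$. The sequence $\sigma_j$ is increasing, and $\sigma_h=T_a(m)\ge L$ by (7). So (11) holds.

The set $P$ of all cells of $C$ on any $R$ servers has $|P|_j\ge\sigma_j$ for every $j$. It satisfies (R) with $J=h$.

Suppose $u\le m$ and $T_a(u)\ge L$. Its $(a+1)$-st largest entry $J$ is at most $h$. By (14), for every $j\le J$,

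$$
L+|\bar P_u|_j\le L+|\bar P_u|_J\le\sigma_J\le\rho_j .
$$

This is (W). ∎

### Proof of Proposition 4

**(a)** Take $N=5$, $R=4$, $z=1$, $L=4$ and $m=(1,1,2,2,2)$. With $E=X=0$, the vector $d=(0,0,2,2,2)$ satisfies (5), and $u=(1,1,1,1,1)$ satisfies (6). By Theorem 3(b) and (c), each is attained by some $1$-robust scheme.

However, $\sum_n\min(d_n,u_n)=3<L$. By Lemma 6, an update with loads $u$ cannot be followed by a read with loads $d$. The same obstruction holds after scaling $L$, $m$, $d$ and $u$.

**(b)** Take $N=3$, $z=1$, $L$ even and $m_n=L$. Let the minimal recovery sets be $\{1,2\}$ and $\{1,3\}$. Consider operations with $D=\varnothing$ and $E=X=0$.

By Theorem 3(b), the minimum download is $3L/2$.

The minimum upload is $L$. The lower bound follows from (9). To attain it, store $(W+V,V,V)$ with $V$ uniform, and update by adding $(\Delta,0,0)$. This scheme is $1$-robust. The same update works if server 2 or 3 is unavailable. If server 1 is unavailable, add $(0,-\Delta,-\Delta)$. For a $1$-secure update, add $(\Delta+V',V',V')$ with $V'$ fresh and uniform.

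Now take any $1$-robust scheme in the steady state, and consider an update followed by a read. Inequality (9), Lemma 6 and Lemma 7 give

$$
u_1+u_2\ge L,\qquad u_1+u_3\ge L,\qquad d_1+u_2+u_3\ge L,\qquad d_2+d_3\ge L .
$$

Adding these yields

$$
\text{download}+2\cdot\text{upload}\ge4L .
$$

The two separate minima would give only $7L/2$, so they cannot be attained together. ∎

## 8. What remains open

The three quantities studied in [1] are now determined for every capacity vector under threshold recovery. We have not determined the download–upload trade-off for general recovery families, or the joint region of per-server loads for unequal capacities. Proposition 4 shows that real trade-offs occur in both problems.

At a prescribed message length, Theorem 1 uses a field with more than $2^N$ elements, whereas [1] needs only $q\ge2N$ at its particular message length. Whether a field of size polynomial in $N$ suffices for every $L$ is open.
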